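\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm,headheight=14pt]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
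\newcommand{\IN}{I_N}
\newcommand{\mcU}{\mathcal U}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcT}{\mathcal T}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcH}{\mathcal H}
\newcommand{\cc}{\mathbf c}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\CJ}{\mathrm{CJ}^\infty_N}
\newcommand{\dd}{\mathrm d}

\title[The subrepresentation theorem without admissibility]
{Casselman's subrepresentation theorem and the Satake isomorphism without admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be an arbitrary smooth Fr\'echet representation of moderate growth of a real linear reductive group $G=NAK$. We prove that every continuous functional on a $K$-isotypic subspace of $V$ extends to an $I_N$-finite continuous functional on $V$. Consequently $V$ embeds in the representation induced from its Casselman--Jacquet module, and Casselman's subrepresentation theorem holds, with Banach inducing data, for all irreducible Banach representations. We also identify $V^K$ with the subspace of the Jacquet module cut out by one condition for each simple root.
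\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Main results}

Fix a real linear reductive group $G$, a maximal compact subgroup $K$ and a minimal parabolic subgroup $P=MAN$ (Section~\ref{sec:conventions}). Denote by $\Rep(G)$ the category of all smooth Fr\'echet representations of moderate growth. Its objects need not be admissible, finitely generated, or finite under the centre of $\mcU(\fg)$. Writing $\IN=\fn\,\mcU(\fn)$, put
\[
 J_k(V)=V/\overline{\IN^kV},\qquad J(V)=J_1(V),\qquad \CJ(V)=\varprojlim_kJ_k(V)
\]
for $V\in\Rep(G)$. Frobenius reciprocity gives a $G$-map to the unnormalized smooth induction,
\[
 \iota_V:V\longrightarrow\Ind_P^G\CJ(V),\qquad \iota_V(v)(g)=[gv].
\]
For a $K$-type $\tau$, let $V_\tau\subset V$ be the $\tau$-isotypic subspace. A \emph{closed embedding} is a topological isomorphism onto a closed subspace.

\begin{maintheorem}\label{thm:subrep}
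Let $V\in\Rep(G)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\iota_V$ is injective, and its restriction to each $V_\tau$ is a closed embedding.
\item If $V\ne0$, then $J(V)\ne0$. If $V$ is topologically irreducible, there is a continuous injective $G$-map
\[
 V\longrightarrow\Ind_{MAN}^G(\sigma\otimes B\otimes1),
\]
where $\sigma$ is an irreducible representation of $M$ and $B$ is a Banach representation of $A$.
\item Let $Q=LU$ be any parabolic subgroup containing $P$. Then $V$ is a Casselman--Wallach representation of $G$ if and only if $V/\overline{\fu V}$ is a Casselman--Wallach representation of $L$.
\end{enumerate}
\end{maintheorem}

Part~(ii) applies to the smooth vectors of every topologically irreducible Banach representation. Soergel \cite{Soe88} showed that such a representation can fail to be admissible, already for $\mathrm{SL}_2(\R)$. Hence $B$ cannot always be chosen finite dimensional.

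Theorem~\ref{thm:subrep} comes from an equivariant extension theorem, in which the depth does not depend on the representation.

\begin{maintheorem}\label{thm:extension}
For every $K$-type $\tau$ there is $k\ge1$ such that
\[
 V_\tau\longrightarrow J_k(V)
\]
is a closed embedding for all $V\in\Rep(G)$. In particular, every continuous functional on $V_\tau$ is the restriction of some $T\in V'$ with $\IN^kT=0$. For the trivial $K$-type one can take $k=1$.
\end{maintheorem}

We also determine the image of $V^K$. For a simple restricted root $\alpha\in\Delta$, let $L_\alpha$ be the corresponding standard Levi subgroup and put $K_\alpha=K\cap L_\alpha$. Let $\pr:V\to J(V)$ be the projection.

\begin{maintheorem}\label{thm:satake}
Let $V\in\Rep(G)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The projection induces a topological isomorphism
\[
 V^K\xrightarrow{\ \sim\ }J(V)^M\cap\bigcap_{\alpha\in\Delta}\pr(V^{K_\alpha}).
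\]
\item Restriction $(V')^{MN}\to(V^K)'$ is surjective. Its kernel consists of the sums $\sum_{\alpha\in\Delta}T_\alpha$ with $T_\alpha\in(V')^{MN}$ and $T_\alpha|_{V^{K_\alpha}}=0$.
\end{enumerate}
\end{maintheorem}

For the Schwartz space $V=\mcS(K\backslash G)$, the map in~(i) is the Abel transform, and the condition attached to $\alpha$ is invariance under the reflection $s_\alpha$. In this sense Theorem~\ref{thm:satake} is a Satake isomorphism for every representation. Applied to $F^*\otimes V$ with $F$ finite dimensional, it describes $\Hom_K(F,V)$, and every $K$-type occurs in some $F$.

One may take for $V$ the Schwartz sections of a tempered $G$-bundle on any Nash $G$-manifold \cite{CS21}. Every $K$-invariant tempered distribution is then the $K$-average of an $MN$-invariant one, with no hypothesis on the orbits. The theorems apply equally to $C^\infty(X)$ for a smooth action on a compact manifold $X$, and to the restriction to $G$ of a Casselman--Wallach representation of a larger group.

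For admissible representations of finite length, the subrepresentation theorem is due to Casselman \cite{Cas78}; see \cite[\S8]{CM82}, and \cite{BB83} for an algebraic generalization. In that setting the smooth theory is now well developed. Xiao \cite{Xia26} extends $\IN$-finite distributions across Bruhat strata, and Xiao--Yu \cite{XY26} prove Casselman's comparison conjecture. With branching laws in view, Chan--Wu--Yu--Zhang \cite{CWYZ26} study $\CJ$ on all of $\Rep(G)$. They show, among other things, that it is transitive and that $V\to\CJ(V)$ is onto. We know of no earlier proof that $\CJ(V)\ne0$ for every nonzero $V\in\Rep(G)$.

The $p$-adic models for Theorem~\ref{thm:extension} are the theorem of Borel and Casselman on Iwahori-fixed vectors \cite{Bor76} and Bernstein's version of Jacquet's lemma without admissibility (see \cite[VI.9.1]{Ren26}). Theorem~\ref{thm:satake} has algebraic antecedents in the generalized Harish-Chandra homomorphisms of Kostant--Tirao \cite{KT76}, Oda \cite{Oda07} and Khoroshkin--Nazarov--Vinberg \cite{KNV11}. For Schwartz spaces on $K\backslash G$ it goes back to Harish-Chandra and Trombi--Varadarajan; see \cite{GV88,Ank91}.

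The first two parts of Theorem~\ref{thm:subrep} follow quickly from Theorem~\ref{thm:extension}.

\begin{proof}[Proof of Theorem~\ref{thm:subrep}(i) and (ii) (assuming Theorem~\ref{thm:extension})]
The map $V_\tau\to J_k(V)$ factors continuously through $\iota_V$, so $\iota_V$ is a closed embedding on $V_\tau$. The kernel of $\iota_V$ is thus a closed $K$-stable subspace containing no $K$-type. Hence it is zero.

If $\fn V$ is dense in $V$, then so is every $\IN^kV$. Thus $J(V)=0$ implies $\CJ(V)=0$, and then $V=0$ by~(i). Now let $V\ne0$. Some $M$-isotypic component $\sigma\otimes B_0$ of $J(V)$ is nonzero. The representation $B_0$ of $A$ has moderate growth, so it has a nonzero continuous $A$-map to a Banach representation $B$ (Lemma~\ref{lem:banach}). Frobenius reciprocity gives a nonzero $G$-map $V\to\Ind_P^G(\sigma\otimes B\otimes1)$. It is injective if $V$ is irreducible.
\end{proof}

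\subsection{Method and organization}

Casselman's argument takes the leading term of a matrix coefficient at infinity. It depends on a differential equation with finitely many exponents. For a general Banach representation $E$, the invariant differential operators act on $E^K$ as unbounded operators, whose spectrum may be continuous or empty. There is then no leading exponent to select. We construct instead one operator that serves for all representations of a given growth.

\begin{maintheorem}\label{thm:projection}
Fix $r\ge0$. For all Banach representations $E$ with $\|gv\|\le e^{r|g|}\|v\|$, there are continuous projections
\[
 \Pi:E^\infty\longrightarrow(E^\infty)^K,
\]
natural in $E$, such that $\Pi(mnv)=\Pi(v)$ for $m\in M$ and $n\in N$.
\end{maintheorem}

Let $e_K$ be the average over $K$. Along a ray $a_t=\exp(-tH)$, the normalized function $e^{t\rho(H)}e_Ka_tv$ has formal exponents $(w\lambda)(H)+j$, with $w\in W$ and $j\ge0$, where $\lambda$ now stands for an operator. We remove the terms with $0<j<\kappa$ by a differential operator, and keep all the terms with $j=0$ together. Only symmetric functions of $\lambda$ occur in this process, and these act on spherical vectors by the Paley--Wiener theorem. The outcome is an $N$-invariant operator $\eta$.

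On spherical vectors, $\eta$ is given by a polynomial multiple of the $\cc$-function. Dividing by the $\cc$-function introduces a second polynomial. The point is that neither polynomial vanishes on the closed antidominant chamber. Every $W$-orbit meets that chamber, so the Nullstellensatz removes both polynomials. This gives Theorem~\ref{thm:projection}.

Section~\ref{sec:conventions} collects the classical facts that we use, and Section~\ref{sec:multipliers} estimates multipliers on spherical vectors. The operator $\eta$ is constructed in Section~\ref{sec:leading}. In Section~\ref{sec:projection} we prove Theorem~\ref{thm:projection}, and deduce Theorem~\ref{thm:extension} by the familiar device of tensoring with finite-dimensional representations (compare \cite{BK14}). Section~\ref{sec:rank-one} applies the same construction to the groups $L_\alpha$ and proves Theorem~\ref{thm:satake}. Section~\ref{sec:complements} proves Theorem~\ref{thm:subrep}(iii) and records the limits of these results.

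\section{Notation and conventions}\label{sec:conventions}

Enveloping algebras and the dual $\fa_\C^*$ are taken over $\C$. Maps between representations are continuous, and $V'$ is the continuous dual of $V$. The letter $c$ denotes a positive constant that may change from line to line.

\subsection{Groups}

The group $G$ is an open subgroup of $\mathbf G(\R)$, where $\mathbf G$ is connected and reductive over $\R$. Choose a Cartan involution $\Theta$, with fixed group $K$ and decomposition $\fg=\fk\oplus\fs$. Choose an invariant form $\langle\,,\rangle$ on $\fg$ that is $\Theta$-invariant, negative definite on $\fk$ and positive definite on $\fs$. Let $\Omega$ be its Casimir element.

Let $\fa\subset\fs$ be maximal abelian, $M=Z_K(\fa)$, and $P=MAN$ a minimal parabolic subgroup. Then $K=MK^\circ$. Put $\bar\fn=\Theta\fn$. We write $\Sigma^+$, $\Sigma_0^+$ and $\Delta$ for the positive, indivisible positive and simple restricted roots. As usual, $m_\alpha$ is the multiplicity of $\alpha$, $\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$, and $W$ is the Weyl group. For $\alpha\in\Delta$, the standard parabolic subgroup attached to $\{\alpha\}$ is $L_\alpha U_\alpha$. The group $L_\alpha$ belongs to the same class as $G$. It has minimal parabolic subgroup $MA(N\cap L_\alpha)$ and Weyl group $\{1,s_\alpha\}$.

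Let $|g|$ be the distance from $K$ to $gK$ in $G/K$. Then
\begin{equation}\label{eq:metric}
 |gh|\le|g|+|h|,\qquad |\log a|\le|nak|,\qquad
 \operatorname{vol}\{|g|\le R\}\le c\,e^{(2|\rho|+1)R}.
\end{equation}

\subsection{Representations}

A Banach representation $E$ has \emph{type $r$} if $\|gv\|\le e^{r|g|}\|v\|$ for all $g$ and $v$. Its space of smooth vectors $E^\infty$, with the Sobolev norms $\|\cdot\|_s$, belongs to $\Rep(G)$. Put
\[
 Y_E=(E^\infty)^K.
\]
A construction on Banach representations of type $r$ is \emph{natural} if it commutes with all bounded $G$-maps between them.

\begin{lemma}\label{lem:banach}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $p$ be a continuous seminorm on $V\in\Rep(G)$. There are a Banach representation $E$ of some type $r$ and a $G$-map $j:V\to E^\infty$, with image dense in $E$, such that $p(v)\le\|jv\|$.
\item Let $E$ be a Banach representation. A subspace of $E^\infty$ that is dense in $E$ and stable under $C_c^\infty(G)$ is dense in $E^\infty$.
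\end{enumerate}
\end{lemma}

\begin{proof}
For (a), moderate growth makes $\sup_ge^{-r|g|}p(gv)$ a continuous seminorm when $r$ is large. Let $E$ be the associated completion, as in \cite[\S2]{BK14}. For (b), each $f\in C_c^\infty(G)$ maps $E$ continuously to $E^\infty$, and $fv\to v$ in $E^\infty$ when $v\in E^\infty$ and $f$ runs through a Dirac sequence.
\end{proof}

By (b), $E^\infty$ is topologically irreducible whenever $E$ is.

\subsection{Spherical functions}\label{ssec:spherical}

We recall four classical facts; see \cite[Chapters~II and~IV]{Hel84}, \cite[Chapter~III]{Hel08} and, for reductive groups, \cite{GV88}. Let $S=S(\fa_\C)$, viewed as the ring of polynomial functions on $\fa_\C^*$. Let $u\mapsto\tilde u$ be the isomorphism $S\to\mcU(\fa)$ with $\tilde X=X-\rho(X)$ for $X\in\fa$.

\emph{The Harish-Chandra isomorphism.} There is an algebra isomorphism $u\mapsto D_u$ from $S^W$ onto $\mcU(\fg)^K/(\mcU(\fg)^K\cap\fk\,\mcU(\fg))$ such that
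\begin{equation}\label{eq:HC}
 D_u-\tilde u\in\fn\,\mcU(\fg)+\mcU(\fg)\fk,\qquad
 D_u-\tilde u\in\fk\,\mcU(\fg)+\mcU(\fg)\bar\fn.
\end{equation}
The second relation is obtained from the first by the anti-automorphism $X\mapsto-\Theta X$, which fixes $\tilde u$ and the class $D_u$. The operators $D_u$ act on $V^K$ for every $V\in\Rep(G)$.

\emph{Principal series.} For $\lambda\in i\fa^*$, let $\mcH_\lambda$ be the unitary representation by right translation on functions with $F(mang)=a^{\lambda+\rho}F(g)$. Its spherical vector $F_\lambda$, equal to one on $K$, satisfies
\[
 D_uF_\lambda=u(\lambda)F_\lambda,\qquad e_KgF_\lambda=\varphi_\lambda(g)F_\lambda.
\]
Here $\varphi_\lambda$ is the spherical function, and $\varphi_\lambda(g^{-1})=\varphi_{-\lambda}(g)$. For regular $\lambda$, the representation $\mcH_\lambda$ is irreducible \cite{Bru56}. Hence $\mcU(\fg)F_\lambda$ is dense in $\mcH_\lambda^\infty$.

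\emph{The spherical transform.} For an entire function $m$ on $\fa_\C^*$, put
\[
 \|m\|_{n,R}=\sup_\lambda\,(1+|\lambda|)^{-n}e^{-R|\re\lambda|}|m(\lambda)|.
\]
The transform $\hat\mu(\lambda)=\mu(\varphi_\lambda)$ turns convolution into multiplication. It maps the $K$-biinvariant distributions supported in $\{|g|\le R\}$ bijectively onto the $W$-invariant entire functions $m$ with $\|m\|_{n,R}<\infty$ for some $n$. It is inverted by integration over $i\fa^*$ against $\varphi_{-\lambda}|\cc(\lambda)|^{-2}\dd\lambda$, and $|\cc|^{-2}$ has polynomial growth. A function in $L^1(K\backslash G/K)$ whose transform vanishes on $i\fa^*$ is zero.

\emph{The $\cc$-function.} For regular $\lambda\in i\fa^*$ and $X$ in the open positive chamber,
\begin{equation}\label{eq:expansion}
 e^{\rho(X)}\varphi_\lambda(\exp X)=\sum_{w\in W}\cc(w\lambda)e^{(w\lambda)(X)}\bigl(1+f_{w\lambda}(X)\bigr),
\end{equation}
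where $f_{w\lambda}$ is a convergent power series without constant term in the $e^{-\alpha(X)}$, $\alpha\in\Delta$. With $\lambda_\alpha=\langle\lambda,\alpha\rangle/\langle\alpha,\alpha\rangle$, the Gindikin--Karpelevich formula reads
\begin{equation}\label{eq:GK}
 \cc(\lambda)=c_0\prod_{\alpha\in\Sigma_0^+}
 \frac{2^{-\lambda_\alpha}\Gamma(\lambda_\alpha)}
 {\Gamma\bigl(\frac12(\frac12m_\alpha+1+\lambda_\alpha)\bigr)\,
  \Gamma\bigl(\frac12(\frac12m_\alpha+m_{2\alpha}+\lambda_\alpha)\bigr)},\qquad c_0\ne0.
\end{equation}

\subsection{One-sided polynomials}

Put $\varpi(\lambda)=\prod_{\alpha\in\Sigma_0^+}\lambda_\alpha$. Define two $S^W$-linear maps $S\to S^W$ by
\[
 \tr u=\sum_{w\in W}wu,\qquad \partial u=\sum_{w\in W}w(u/\varpi).
\]
Thus $\partial(\varpi u)=\tr u$. The ring $S$ is free over $S^W$, and the pairing $(u,u')\mapsto\partial(uu')$ is perfect \cite{Dem73}. We fix dual bases $(u_i)$ and $(u_i')$, so that
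\begin{equation}\label{eq:dual-bases}
 u=\sum_i\partial(uu_i)\,u_i'\qquad(u\in S).
\end{equation}

\begin{definition}
A polynomial $b\in S$ is \emph{one-sided} if it has no zero on
\[
 \mcC=\{\lambda\in\fa_\C^*:\re\lambda_\alpha\le0\text{ for all }\alpha\in\Sigma^+\}.
\]
\end{definition}

\begin{lemma}\label{lem:nullstellensatz}
If $b$ is one-sided, there is $u\in S$ with $\tr(bu)=1$.
\end{lemma}

\begin{proof}
Every $W$-orbit in $\fa_\C^*$ meets $\mcC$, so the polynomials $wb$ have no common zero. Write $1=\sum_wq_w\cdot wb$ with $q_w\in S$. Applying $\tr$ gives $|W|=\tr\bigl(b\sum_ww^{-1}q_w\bigr)$.
\end{proof}

\section{Multipliers on spherical vectors}\label{sec:multipliers}

In Sections~\ref{sec:multipliers} and~\ref{sec:leading}, we fix $r\ge0$ and let $E$ be a Banach representation of type $r$. All constants and Sobolev orders are independent of $E$.

\begin{lemma}\label{lem:parametrix}
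For every $j$ there are $l\ge0$ and $K$-biinvariant functions $f_0,f_1\in C^j(G)$, supported in $\{|g|\le1\}$, such that
\[
 y=f_0y+f_1\Omega^ly\qquad(y\in Y_E).
\]
In particular, the seminorms $\|\Omega^iy\|$, $i\ge0$, define the topology of $Y_E$.
\end{lemma}

\begin{proof}
The element $\Omega$ acts on $G/K$ as the Laplace--Beltrami operator. For large $l$, a local fundamental solution of $\Omega^l$ at the base point is of class $C^j$, and it is smooth away from that point. Average it over $K$ and multiply by a radial cutoff to obtain $f_1$. Then $f_0=e_K-f_1*\Omega^l$ is smooth. For $D\in\mcU(\fg)$ of order at most $j$, the operators $Df_0$ and $Df_1$ are bounded on $E$. Hence $\|Dy\|\le c(\|y\|+\|\Omega^ly\|)$.
\end{proof}

Suppose that $m$ is a $W$-invariant entire function with $\|m\|_{n,R}<\infty$. Let $D_m$ be the operator on $Y_E$ defined by the distribution with spherical transform $m$. The map $m\mapsto D_m$ is an algebra homomorphism, natural in $E$, which extends the action of $S^W$. The following estimate is a finite propagation argument in the spirit of \cite{CGT82,Ank91}.

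\begin{lemma}[multiplier estimate]\label{lem:multiplier}
For every $n$ there are $l$ and $c$ such that, for all $R\ge0$, all such $m$ and all $y\in Y_E$,
\[
 \|D_my\|\le c\,e^{(r+2|\rho|+1)R}\,\|m\|_{n,R}\bigl(\|y\|+\|\Omega^ly\|\bigr).
\]
\end{lemma}

\begin{proof}
Choose an even $j$ such that $(1+|\lambda|)^{n-j}|\cc(\lambda)|^{-2}$ is integrable on $i\fa^*$. Take $l,f_0,f_1$ from Lemma~\ref{lem:parametrix}, and write $m=\hat\mu$. Then
\[
 D_my=(\mu*f_0)y+(\mu*f_1)\Omega^ly.
\]
On $i\fa^*$ we have $|\varphi_\lambda|\le1$. Applying $\Omega^{j/2}$ to $f_i$ shows that $\hat f_i(\lambda)=O((1+|\lambda|)^{-j})$ there. By the inversion formula, $\mu*f_i$ is a continuous function bounded by $c\|m\|_{n,R}$. It is supported in $\{|g|\le R+1\}$. The estimate now follows from the volume bound in \eqref{eq:metric}.
\end{proof}

Since $D_m$ commutes with $\Omega$, the lemma bounds every seminorm $\|\Omega^iD_my\|$ with the same exponential rate.

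\section{The leading coefficient}\label{sec:leading}

The aim of this section is the following proposition.

\begin{proposition}\label{prop:eta}
There are a one-sided polynomial $b_0$ and continuous linear maps $\eta:E^\infty\to Y_E$, natural in $E$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\eta\Omega=\Omega\eta$, and $\|\eta(v)\|\le c\|v\|_s$ for some $s$ independent of $E$.
\item The map $\eta$ is $M$-invariant and vanishes on $\fn E^\infty$.
\item For regular $\lambda\in i\fa^*$, $a\in A$ and $u\in S$,
\[
 \eta(a^{-\rho}a\,\tilde uF_\lambda)=\sum_{w\in W}(b_0u)(w\lambda)\,\cc(-w\lambda)\,a^{w\lambda}F_\lambda.
\]
\end{enumerate}
\end{proposition}

\subsection{A differential equation along a ray}

We use the classical method of asymptotics along a ray \cite[\S4.4]{Wal88}, with $S^W$ in place of the field of scalars.

Choose $H\in\fa$ with $\alpha(H)=1$ for all $\alpha\in\Delta$. Put $a_t=\exp(-tH)$, $d=|W|$, and
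\[
 \chi(z)=\prod_{w\in W}(z-wH)\in S^W[z].
\]
The space $\mcM=\mcU(\fg)/\fk\,\mcU(\fg)$ is an $S^W[z]$-module: $u\in S^W$ acts by left multiplication by $D_u$, and $z$ acts by right multiplication by $\tilde H$. Let $\bar\mcU_i\subset\mcU(\bar\fn)$ be the eigenspace of $\ad H$ with eigenvalue $-i$, and put
\[
 \mcM_j=\sum_{i\ge j}\mcM\,\bar\mcU_i\qquad(j\in\mathbb Z).
\]
Then $\mcM_j=\mcM$ for $j\le0$, and $\mcM_1=\mcM\bar\fn$. For $\xi\in\mcM$ and $v\in E^\infty$, define a smooth function $\R\to Y_E$ by
\[
 \phi_{\xi,v}(t)=e^{t\rho(H)}\,e_K\,\xi\,a_tv.
\]
Put $r_1=r|H|+\rho(H)$.

\begin{lemma}\label{lem:ray}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $\mcM_j$ is an $S^W[z]$-submodule, and $\chi(z-j)\mcM_j\subset\mcM_{j+1}$.
\item For $q\in S^W[z]$ we have $\phi_{q\xi,v}=q(-\partial_t)\phi_{\xi,v}$, where the coefficients of $q$ act on $Y_E$ through $u\mapsto D_u$.
\item For $\xi\in\mcM_j$ there are $c$ and $s$ such that
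\[
 \|\Omega^i\phi_{\xi,v}(t)\|\le c\,e^{(r_1-j)t}\,\|\Omega^iv\|_s\qquad(t\ge0,\ i\ge0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\fg=\fk\oplus\fa\oplus\bar\fn$, the map $u\mapsto\tilde u$ identifies $S$ with $\mcM/\mcM_1$. By \eqref{eq:HC}, the ring $S^W$ acts on this quotient by multiplication, and $z$ acts by multiplication by $H$. As $\chi(H)=0$, we get $\chi(z)\mcM\subset\mcM_1$. For $Z\in\bar\mcU_i$ we have $Z\tilde H=(\tilde H+i)Z$, and hence
\[
 q(z)(\xi Z)=\bigl(q(z+i)\xi\bigr)Z.
\]
This proves (a). Part (b) is clear for $q=z$ and for $q\in S^W$, and so holds in general.

For (c), note that $\mcM_j$ is spanned by the classes of elements $DZ$ with $D\in\mcU(\fa)$, $Z\in\bar\mcU_{j'}$ and $j'\ge j$. For these,
\[
 \Omega^ie_KDZa_tv=e^{-j't}\,e_Ka_tDZ\Omega^iv.
\]
The operator $e_Ka_t$ has norm at most $e^{r|H|t}$.
\end{proof}

\subsection{Construction}

Write $\chi(z)=z^d+\sum_{i<d}\chi_iz^i$. Let $C$ be the $d\times d$ matrix with ones just above the diagonal, last row $(-\chi_0,\dots,-\chi_{d-1})$, and zeros elsewhere. Put $\Xi(t)=\exp(tC)$. Its entries are $W$-invariant entire functions on $\fa_\C^*$.

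The eigenvalues of $C(\lambda)$ are the numbers $(w\lambda)(H)$, and $\|C(\lambda)\|\le c(1+|\lambda|)^d$. Newton interpolation of $z\mapsto e^{tz}$ at these eigenvalues gives
\[
 \|\Xi(t)(\lambda)\|\le e^{|t||H||\re\lambda|}\sum_{i<d}\bigl(2|t|\,\|C(\lambda)\|\bigr)^i.
\]
Thus each entry $m$ of $\Xi(t)$ satisfies $\|m\|_{d^2,|t||H|}\le c(1+|t|)^d$. Put $r_2=(r+2|\rho|+1)|H|+1$. By Lemma~\ref{lem:multiplier}, the matrix $\Xi(t)$ defines an operator $D_{\Xi(t)}$ on $Y_E^d$ with
\begin{equation}\label{eq:wave}
 \|\Omega^iD_{\Xi(t)}y\|\le c\,e^{r_2|t|}\bigl(\|\Omega^iy\|+\|\Omega^{i+l}y\|\bigr).
\end{equation}
The second derivative $\Xi''=C^2\Xi$ obeys a bound of the same kind. Taylor's formula and Lemma~\ref{lem:multiplier} therefore show that $D_{\Xi(t)}$ is differentiable in $t$, uniformly on bounded subsets of $Y_E^d$. Its derivative is $D_{\Xi(t)}D_C$.

Fix an integer $\kappa>r_1+r_2$, and put
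\[
 \chi_+(z)=\prod_{j=1}^{\kappa-1}\chi(z-j),\qquad \psi_v=\chi_+(-\partial_t)\phi_{1,v}.
\]
Let $\Psi_v$ be the column with entries $(-\partial_t)^i\psi_v$, $0\le i<d$. By the definition of $C$,
\begin{equation}\label{eq:derivative}
 \frac{\dd}{\dd t}\bigl(D_{\Xi(t)}\Psi_v(t)\bigr)
 =-D_{\Xi(t)}\bigl(0,\dots,0,\chi(-\partial_t)\psi_v(t)\bigr)^{\mathsf T}.
\end{equation}
By Lemma~\ref{lem:ray}(a) and (b), we have $\chi(-\partial_t)\psi_v=\phi_{\xi,v}$ with $\xi=(\chi\chi_+)\cdot1\in\mcM_\kappa$. By Lemma~\ref{lem:ray}(c) and \eqref{eq:wave}, the right side of \eqref{eq:derivative} is then $O(e^{(r_1+r_2-\kappa)t})$ in every seminorm of $Y_E^d$. It is therefore integrable on $[0,\infty)$, and we may define
\begin{equation}\label{eq:eta}
 \eta(v)=\text{the first entry of }\lim_{t\to+\infty}D_{\Xi(t)}\Psi_v(t).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:eta}}

Each step of the construction commutes with $\Omega$ and with bounded $G$-maps. Integrating \eqref{eq:derivative} from $0$ gives $\|\Omega^i\eta(v)\|\le c\|\Omega^iv\|_s$, with $s$ independent of $E$ and $i$. This proves continuity, naturality and (a).

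\emph{Invariance.} For $m\in M$ we have $\phi_{1,mv}=\phi_{1,v}$, so $\eta$ is $M$-invariant. Let $X\in\fn$ satisfy $[H,X]=nX$, where $n\ge1$ is an integer. Then $a_tX=e^{-nt}Xa_t$, so $\phi_{1,Xv}=e^{-nt}\phi_{X,v}$. Hence
\[
 (-\partial_t)^i\psi_{Xv}=e^{-nt}\phi_{\xi_i,v},\qquad \xi_i=(z+n)^i\chi_+(z+n)\cdot X.
\]
Since $n\ge1$, the polynomial $\chi_+(z+n)$ is divisible by $\prod_{0\le j<\kappa-n}\chi(z-j)$. Lemma~\ref{lem:ray}(a) gives $\xi_i\in\mcM_{\kappa-n}$. Thus $\Psi_{Xv}(t)=O(e^{(r_1-\kappa)t})$ in every seminorm. By \eqref{eq:wave}, the limit in \eqref{eq:eta} is zero. Such elements $X$ span $\fn$, which proves (b).

\emph{Principal series.} Put $b_0=\chi_+(H)\in S$, that is,
\[
 b_0(\lambda)=\prod_{j=1}^{\kappa-1}\prod_{w\in W}\bigl(\lambda(H)-(w\lambda)(H)-j\bigr).
\]
For $\lambda\in\mcC$, the vector $\re(w\lambda-\lambda)$ is a nonnegative combination of simple roots. Every factor of $b_0(\lambda)$ then has real part at most $-1$. Hence $b_0$ is one-sided.

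Take $E=\mcH_\lambda$ with $\lambda\in i\fa^*$ regular, and $v=a^{-\rho}aF_\lambda$. Identify $Y_E$ with $\C$ by means of $F_\lambda$. With $X=tH-\log a$, formula \eqref{eq:expansion} gives
\[
 \phi_{1,v}(t)=e^{\rho(X)}\varphi_{-\lambda}(\exp X)
 =\sum_w\cc(-w\lambda)a^{w\lambda}e^{-t(w\lambda)(H)}+O(e^{-t})
\]
as $t\to+\infty$. All derivatives of the remainder are also $O(e^{-t})$. Therefore $\psi_v=\psi^0+O(e^{-t})$ in the same sense, where
\[
 \psi^0(t)=\sum_wb_0(w\lambda)\cc(-w\lambda)a^{w\lambda}e^{-t(w\lambda)(H)}.
\]
The matrix $\Xi(t)(\lambda)$ grows at most polynomially in $t$, so the remainder does not contribute to \eqref{eq:eta}. Since $\chi(-\partial_t)\psi^0=0$, the contribution of $\psi^0$ does not depend on $t$. Hence $\eta(v)=\psi^0(0)$, which is (c) for $u=1$. The general case follows by differentiating in $a$.\qed

\section{An invariant projection onto the spherical vectors}\label{sec:projection}

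\subsection{Division by the \texorpdfstring{$\cc$}{c}-function}

We prove Theorem~\ref{thm:projection} in the following more precise form, which is also needed in Section~\ref{sec:rank-one}.

\begin{theorem}\label{thm:Phi}
Fix $r\ge0$. There are a one-sided polynomial $b$ and, for all Banach representations $E$ of type $r$, natural continuous $MN$-invariant maps $\Phi:E^\infty\to Y_E$ such that
\begin{equation}\label{eq:Phi}
 \Phi(\tilde uy)=D_{\partial(bu)}\,y\qquad(u\in S,\ y\in Y_E).
\end{equation}
\end{theorem}

\begin{proof}
Take $\eta$, $b_0$ and $s$ from Proposition~\ref{prop:eta}. There is $R\ge1$, depending only on $r$ and $s$, such that
\begin{equation}\label{eq:A-growth}
 \|a^{-\rho}av\|_s\le c\,e^{(R-1)|\log a|}\|v\|_s.
\end{equation}

\emph{A kernel on $A$.} By \eqref{eq:GK}, the function $1/(\varpi(\lambda)\cc(-\lambda))$ is a constant multiple of
\[
 \prod_{\alpha\in\Sigma_0^+}
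 \frac{2^{-\lambda_\alpha}\,\Gamma\bigl(\frac12(\frac12m_\alpha+1-\lambda_\alpha)\bigr)\,
 \Gamma\bigl(\frac12(\frac12m_\alpha+m_{2\alpha}-\lambda_\alpha)\bigr)}{\Gamma(1-\lambda_\alpha)}.
\]
Its poles lie on hyperplanes $\lambda_\alpha=x$ with $x>0$. Only finitely many of these meet the tube $\{|\re\lambda|\le R\}$, and none meets $\mcC$. Hence there is a one-sided polynomial $b_1$ such that
\[
 m(\lambda)=\frac{b_1(\lambda)}{\varpi(\lambda)\,\cc(-\lambda)}
\]
is holomorphic near this tube. By Stirling's formula, $m$ has polynomial growth on the tube.

Put $u_0(\lambda)=\bigl((R+1)^2-\langle\lambda,\lambda\rangle\bigr)^n$. On the tube, $|u_0(\lambda)|\ge(1+|\operatorname{Im}\lambda|^2)^n$. For large $n$, Fourier inversion and a shift of contour give a continuous function $\omega$ on $A$ with
\begin{equation}\label{eq:kernel}
 |\omega(a)|\le c\,e^{-R|\log a|},\qquad
 \int_A\omega(a)a^\lambda\,\dd a=\frac{m(\lambda)}{u_0(\lambda)}\quad(\lambda\in i\fa^*).
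\end{equation}
Define $b=b_0b_1$ and
\[
 \Phi(v)=\int_A\omega(a)\,\eta(a^{-\rho}a\,\tilde u_0v)\,\dd a.
\]
By Proposition~\ref{prop:eta}(a), \eqref{eq:A-growth} and \eqref{eq:kernel}, the seminorm $\|\Omega^i\cdot\|$ of the integrand is at most $c\,e^{-|\log a|}\|\Omega^i\tilde u_0v\|_s$. Thus the integral converges in $Y_E$, and $\Phi$ is continuous and natural. The operators $a$ and $\tilde u_0$ commute with $M$ and preserve $\fn E^\infty$. Hence $\Phi$ is $MN$-invariant.

\emph{Verification of \eqref{eq:Phi}.} First let $E=\mcH_\lambda$ with $\lambda\in i\fa^*$ regular. Proposition~\ref{prop:eta}(c) and \eqref{eq:kernel} give
\[
 \Phi(\tilde uF_\lambda)=\sum_w(b_0um)(w\lambda)\,\cc(-w\lambda)F_\lambda
 =\sum_w\frac{(bu)(w\lambda)}{\varpi(w\lambda)}F_\lambda
 =D_{\partial(bu)}F_\lambda.
\]

Next let $\mcL=L^1(G/K,e^{r|g|}\dd g)$, which has type $r$ under left translation. For every $E$ of type $r$ and every $y\in E^K$, the map $f\mapsto fy$ is a bounded $G$-map $\mcL\to E$. Let $f\in C_c^\infty(K\backslash G/K)\subset Y_\mcL$, and put
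\[
 f'=\Phi(\tilde uf)-D_{\partial(bu)}f\in L^1(K\backslash G/K).
\]
By naturality and the first case, $f'F_\lambda=0$ for all regular $\lambda\in i\fa^*$. The spherical transform of $f'$ is continuous on $i\fa^*$, so it vanishes there. Hence $f'=0$.

Finally, let $E$ be arbitrary and $y\in Y_E$. By naturality, \eqref{eq:Phi} holds for all the vectors $fy$ with $f\in C_c^\infty(K\backslash G/K)$. These approximate $y$ in $Y_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projection}]
By Lemma~\ref{lem:nullstellensatz}, choose $u\in S$ with $\tr(bu)=1$. Put $\Pi(v)=\Phi(\tilde\varpi\tilde uv)$. This map is natural and $MN$-invariant. Since $\partial(b\varpi u)=1$, formula \eqref{eq:Phi} shows that it is the identity on $Y_E$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:extension}}

The space $V_\tau$ is complete. It therefore suffices to show that each continuous seminorm on $V_\tau$ is dominated by one coming from $J_k(V)$. The assertion about functionals then follows from the Hahn--Banach theorem.

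\emph{The trivial $K$-type.} Let $p$ be a continuous seminorm on $V$, and take $j:V\to E^\infty$ as in Lemma~\ref{lem:banach}(a). The seminorm $q(v)=\|\Pi(jv)\|$ is continuous and vanishes on $\overline{\fn V}$. For $y\in V^K$ we have $p(y)\le\|jy\|=q(y)$.

\emph{General $K$-types.} By the Stone--Weierstrass theorem, matrix coefficients of algebraic representations of $\mathbf G$ are dense in $C(K)$. So $\tau$ is a $K$-direct summand of a finite-dimensional algebraic representation $F$. Choose a basis $(x_i)$ of this summand. Let $x_i^*\in F^*$ be the dual basis, extended by zero on a $K$-stable complement.

Since $K=MK^\circ$, Burnside's theorem provides operators $\epsilon_{ij}$ with $\epsilon_{ij}x_l=\delta_{jl}x_i$, each a finite sum of products of an element of $M$ and an element of $\mcU(\fk)$. For $v\in V$, put
\[
 y_j(v)=\sum_ix_i^*\otimes\epsilon_{ij}v\in F^*\otimes V.
\]
If $v\in V_\tau$, then $y_j(v)$ is $K$-invariant, and $v=\sum_j\langle y_j(v),x_j\rangle$.

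Choose $k_0$ with $\IN^{k_0}F^*=0$. Modulo $\fn(F^*\otimes V)$, an element of $\fn$ can be moved from one tensor factor to the other at the cost of a sign. Hence
\[
 F^*\otimes\IN^{k_0}V\subset\fn(F^*\otimes V).
\]
Choose $n$ with $(\ad\fn)^{n+1}\fg=0$. Commuting an element of $\fg$ to the right shows that $\fg\,\IN^{i+n}V\subset\IN^iV$ for all $i$. So there is $k$, independent of $V$, with $\epsilon_{ij}\IN^kV\subset\IN^{k_0}V$ for all $i$ and $j$. Each $y_j$ then induces a continuous map
\[
 J_k(V)\longrightarrow J(F^*\otimes V).
\]
By the first case, $(F^*\otimes V)^K\to J(F^*\otimes V)$ is a closed embedding. Thus, for $v\in V_\tau$, the vectors $y_j(v)$ depend continuously on the class of $v$ in $J_k(V)$. The same then holds for $v$.\qed

\section{Reduction to rank one}\label{sec:rank-one}

Fix $V\in\Rep(G)$ and put $\mcT=(V')^{MN}$. This is an $S$-module under $(uT)(v)=T(\tilde uv)$. By \eqref{eq:HC},
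\begin{equation}\label{eq:central}
 (uT)(y)=T(D_uy)\qquad(T\in\mcT,\ u\in S^W,\ y\in V^K).
\end{equation}
For $\alpha\in\Delta$, let $\mcT_\alpha\subset\mcT$ consist of the functionals vanishing on $V^{K_\alpha}$. Put $\mcT_0=\sum_\alpha\mcT_\alpha$. Every element of $\mcT_0$ vanishes on $V^K$.

\subsection{Functionals vanishing on the spherical part}

The next lemma is an operator-valued version of the theorem of Kostant and Helgason that the Poisson transform is injective on a closed chamber (see \cite{Hel08}).

\begin{lemma}\label{lem:cyclic}
Let $T\in\mcT$, and suppose that $uT$ vanishes on $V^K$ for every $u\in S$. Then $bT=0$ for some one-sided polynomial $b$.
\end{lemma}

\begin{proof}
For $s\in\R$, let $E_s$ be the completion of $C_c(MN\backslash G)$ in the norm
\[
 \sup_{a\in A,\ k\in K}e^{s|\log a|}|f(ak)|.
\]
By \eqref{eq:metric}, right translation makes $E_s$ a Banach representation of type $|s|$. Let $\ev$ denote evaluation at $1$. By moderate growth, we can choose $r>|\rho|$ such that $v\mapsto(g\mapsto T(gv))$ is a continuous $G$-map $V\to E_{-r}$. It pulls $\ev$ back to $T$.

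Take $b$ and $\Phi$ from Theorem~\ref{thm:Phi} for this $r$. With the dual bases of \eqref{eq:dual-bases}, define a natural continuous operator on smooth vectors by
\[
 \Lambda(v)=\tilde bv-\sum_i\tilde u_i'\,\Phi(\tilde u_iv).
\]
We claim that
\begin{equation}\label{eq:claim}
 \ev\circ\Lambda=0\quad\text{on }E_{-r}^\infty.
\end{equation}

Consider first $\mcH_\lambda^\infty$, with $\lambda\in i\fa^*$ regular. The functional $\ev\circ\Lambda$ vanishes on $\fn\mcH_\lambda^\infty$. For $u\in S$, formulas \eqref{eq:Phi} and \eqref{eq:dual-bases} give
\[
 \ev\Lambda(\tilde uF_\lambda)=(bu)(\lambda)-\sum_iu_i'(\lambda)\,\partial(buu_i)(\lambda)=0.
\]
So $\ev\circ\Lambda$ vanishes on the dense subspace $\mcU(\fg)F_\lambda=\mcU(\fn)\mcU(\fa)F_\lambda$, and hence on $\mcH_\lambda^\infty$.

Since $r>|\rho|$, the formula
\[
 f_\lambda(g)=\int_Aa^{-\lambda-\rho}f(ag)\,\dd a
\]
defines a bounded $G$-map $E_r\to\mcH_\lambda$. Let $f\in E_r^\infty$. By naturality, $(\Lambda f)_\lambda(1)=0$ for all regular $\lambda\in i\fa^*$. These numbers are the values of the Fourier transform of the continuous integrable function $a\mapsto a^{-\rho}(\Lambda f)(a)$. Hence $(\Lambda f)(1)=0$. The inclusion $E_r\to E_{-r}$ is a bounded $G$-map, and $E_r^\infty$ is dense in $E_{-r}^\infty$ by Lemma~\ref{lem:banach}(b). This proves \eqref{eq:claim}.

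Now let $E$ be the closure of the image of $V$ in $E_{-r}$. By Lemma~\ref{lem:banach}(b), the image of $V^K$ is dense in $Y_E$. The hypothesis on $T$ therefore shows that each $\ev\circ\tilde u_i'$ vanishes on $Y_E$. Since $\Phi$ maps $E^\infty$ to $Y_E$, formula \eqref{eq:claim} reduces to $\ev\circ\tilde b=0$ on $E^\infty$. Thus $bT=0$.
\end{proof}

\subsection{Reflections}

The following lemma takes the place of the rank-one intertwining operators.

\begin{lemma}\label{lem:reflection}
Let $T\in\mcT$ and $\alpha\in\Delta$. There are $T'\in\mcT$ and a polynomial $h\in S$ without zeros on $\{\re\lambda_\alpha\le0\}$ such that
\[
 uT'\equiv s_\alpha(hu)\,T\pmod{\mcT_\alpha}\qquad\text{for all }u\in S.
\]
\end{lemma}

\begin{proof}
We begin with a statement about $G$. Take $j:V\to E^\infty$ as in Lemma~\ref{lem:banach}(a) for the seminorm $|T|$, so that $T$ extends to $E$. Put $T^\natural(v)=T(\Phi(\tilde\varpi jv))$, and let $h$ be the one-sided polynomial of Theorem~\ref{thm:Phi}. Then $T^\natural\in\mcT$. By \eqref{eq:Phi} and \eqref{eq:central},
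\begin{equation}\label{eq:trace}
 uT^\natural=\tr(hu)\,T\quad\text{on }V^K\qquad(u\in S).
\end{equation}

Apply this statement to $L_\alpha$ and its representation $V/\overline{\fu_\alpha V}$. The space of $M(N\cap L_\alpha)$-invariant functionals on this quotient is again $\mcT$. The half-sums of positive roots of $G$ and $L_\alpha$ differ by a vector orthogonal to $\alpha$. Translation by that vector commutes with $s_\alpha$ and preserves $\{\re\lambda_\alpha\le0\}$, so we may keep the given $S$-module structure on $\mcT$. We obtain $T^\natural\in\mcT$ and $h$ as in the lemma, with
\[
 uT^\natural=\bigl(hu+s_\alpha(hu)\bigr)T\quad\text{on }V^{K_\alpha}.
\]
Take $T'=T^\natural-hT$.
\end{proof}

\begin{lemma}\label{lem:Weyl}
Let $T\in\mcT$ and $w\in W$. There are $T_w\in\mcT$ and a one-sided polynomial $h_w$ such that
\[
 uT_w\equiv w^{-1}(h_wu)\,T\pmod{\mcT_0}\qquad\text{for all }u\in S.
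\]
\end{lemma}

\begin{proof}
We show by induction on the length of $w$ that $h_w$ can be chosen without zeros on the larger set
\[
 \mcC_w=\{\lambda:\re\lambda_\beta\le0\text{ for all }\beta\in\Sigma_0^+\text{ with }w^{-1}\beta<0\}.
\]
For $w=1$, take $T_w=T$ and $h_w=1$. Let $w'=s_\alpha w$ be longer than $w$. Then
\[
 \mcC_{w'}=\{\re\lambda_\alpha\le0\}\cap s_\alpha\mcC_w.
\]
Apply Lemma~\ref{lem:reflection} to $T_w$, and call the resulting functional $T_{w'}$. Modulo $\mcT_0$,
\[
 uT_{w'}\equiv s_\alpha(hu)\,T_w\equiv w^{-1}\bigl(h_w\,s_\alpha(hu)\bigr)T
 =w'^{-1}\bigl(s_\alpha(h_w)\,hu\bigr)T.
\]
So $h_{w'}=s_\alpha(h_w)\,h$ has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:satake}}

We start with (ii). Surjectivity follows from Theorem~\ref{thm:extension} by averaging over $M$. Let $T\in\mcT$ vanish on $V^K$. We must show that $T\in\mcT_0$. In the notation of Lemma~\ref{lem:Weyl}, put
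\[
 h=\prod_wh_w,\qquad T_*=\sum_w(h/h_w)\,T_w.
\]
Then $h$ is one-sided, and
\begin{equation}\label{eq:Tstar}
 uT_*\equiv\tr(hu)\,T\pmod{\mcT_0}\qquad(u\in S).
\end{equation}
By \eqref{eq:central}, the functional $\tr(hu)T$ vanishes on $V^K$. Hence so does every $uT_*$. Lemma~\ref{lem:cyclic} gives a one-sided polynomial $b$ with $bT_*=0$. By Lemma~\ref{lem:nullstellensatz}, choose $u$ with $\tr(hbu)=1$. Then \eqref{eq:Tstar} gives
\[
 T\equiv ub\,T_*=0\pmod{\mcT_0}.
\]

We now prove (i). By Theorem~\ref{thm:extension}, $\pr$ maps $V^K$ isomorphically onto a closed subspace of $J(V)^M$. This subspace lies in every $\pr(V^{K_\alpha})$. Conversely, let $x\in J(V)^M$ lie in every $\pr(V^{K_\alpha})$. The continuous dual of $J(V)^M$ is $\mcT$, and $x$ is annihilated by $\mcT_0$. By (ii), $\mcT_0$ is the annihilator of $\pr(V^K)$. The Hahn--Banach theorem gives $x\in\pr(V^K)$.\qed

\section{Casselman--Wallach representations and complements}\label{sec:complements}

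\subsection{Proof of Theorem~\ref{thm:subrep}(iii)}

Let $V_K$ be the space of $K$-finite vectors. If $V$ is Casselman--Wallach, then $V_K/\fu V_K$ is a Harish-Chandra module \cite[Proposition~2.24]{HS83}. It has dense image in $V/\overline{\fu V}$, so the latter is Casselman--Wallach.

Conversely, suppose that $V/\overline{\fu V}$ is Casselman--Wallach. Its Harish-Chandra module is finitely generated over $\mcU(\fn\cap\fl)$ by the theorem of Casselman--Osborne \cite[\S3.7]{Wal88}. Hence $J(V)$ is finite dimensional. The multiplication maps
\[
 \fn^{\otimes j}\otimes J(V)\longrightarrow\overline{\IN^jV}\big/\overline{\IN^{j+1}V}
\]
have dense image, and so are onto. They commute with the centre $\mathcal Z(\fg)$ of $\mcU(\fg)$. Thus every $J_k(V)$ is finite dimensional, and every character of $\mathcal Z(\fg)$ occurring in $J_k(V)$ already occurs in $J(V)$.

By Theorem~\ref{thm:extension}, $V_K$ is therefore admissible and has only finitely many generalized infinitesimal characters. Only finitely many irreducible $(\fg,K)$-modules have a given infinitesimal character \cite[\S5.5]{Wal88}. By admissibility, each occurs in $V_K$ with finite multiplicity. So $V_K$ has finite length.\qed

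\subsection{Consequences and limits}

\begin{corollary}
Let $f:V_1\to V_2$ be a morphism in $\Rep(G)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\CJ(f)=0$, then $f=0$.
\item If $J(f)$ has dense image, then $f$ has dense image.
\item A closed subrepresentation $V_0\subset V_2$ is the common kernel of the $G$-translates of the $\IN$-finite continuous functionals that vanish on it.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from the injectivity of $\iota_{V_2}$, and part (c) from that of $\iota_{V_2/V_0}$. In (b), the quotient $V_2/\overline{f(V_1)}$ has zero Jacquet module, so it is zero by Theorem~\ref{thm:subrep}(ii).
\end{proof}

\begin{remark}[moderate growth]
The growth hypothesis cannot be omitted. Continuous functionals on $C^\infty(G)$ have compact support, so $J(C^\infty(G))=0$ whenever $N\ne1$.
\end{remark}

\begin{remark}[all $K$-types at once]
The map $\iota_V$ need not be a closed embedding on the whole of $V$. Let $G=\mathrm{SL}_2(\R)$, and let $V$ consist of the smooth vectors in the Hilbert sum of the holomorphic discrete series $\pi_n$ with lowest $K$-type $n\ge2$. The image of $\pi_n^\infty$ in $J_k(V)$ is finite dimensional, and its $A$-weights are multiples $x\rho$ with $x\ge n$. Every continuous seminorm on $J_k(V)$ is dominated by one satisfying $p(av)\le e^{r|\log a|}p(v)$ for some $r$. Such a seminorm vanishes on this image when $n$ is large. Hence every continuous seminorm on $\Ind_P^G\CJ(V)$ vanishes on $\iota_V(\pi_n^\infty)$ for large $n$, whereas $V$ has a continuous norm.
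\end{remark}

We do not know whether, in Theorem~\ref{thm:subrep}(ii), the representation $B$ can always be chosen topologically irreducible.

\end{document}
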